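# Traceable Multispecies Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-species drift-diffusion systems whose agents move at different rates within each species. We introduce *traceability*, a static condition asking that the steady state remain unique and stable when part of the population is frozen. We show that it implies global exponential convergence once the rates are sufficiently spread out. The required spread is explicit, dimension-free, and optimal up to a numerical factor. A single schedule of decreasing rates works for every traceable system. Displacement monotonicity and linear (Lasry–Lions) monotonicity each imply traceability. For smooth bounded pairwise interactions the condition is also necessary: convergence holds for all confining potentials and all temperatures above a threshold if and only if uniqueness does. We obtain convergence to Nash equilibrium in nonconvex zero-sum, polymatrix and cyclic games. When there are several equilibria, we show that the flow follows regular Harsanyi–Selten tracing paths.

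## 1 Introduction

A basic question about interacting populations is whether they settle down. We consider it for the system

$$\partial_t\rho_i=\operatorname{div}\big(\rho_i\nabla V_i[\rho]\big)+\sigma_i\Delta\rho_i,\qquad i=1,\dots,n,\tag{1.1}$$

where $\rho=(\rho_1,\dots,\rho_n)$ lies in $\overline{\mathcal P}_2=\prod_i\mathcal P_2(\mathbb R^{d_i})$ and the temperatures $\sigma_i$ are positive. This includes coupled Wasserstein gradient flows, in which each species lowers its own entropy-regularized cost.

Conger, Hoffmann, Mazumdar and Ratliff [1] proved exponential convergence for multispecies flows that are $\lambda$-monotone with $\lambda>0$. Their condition forces every cost to be displacement convex, and they propose non-monotone systems as a subject for further work. One might hope that uniqueness of the steady state is enough. This is false: Mourrat and Pillaud-Vivien [2] found a two-player zero-sum game whose equilibrium is unique and for which (1.1) oscillates forever.

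In (1.1), all agents move on the same time scale. We show that when this assumption is dropped, a robust form of uniqueness does imply convergence. Give each agent a label $\theta$, uniformly distributed in $[0,1)$, and a rate $a(t,\theta)>0$, which may be read as a mobility or a learning rate. Agents interact only through the aggregate $u$:

$$\partial_t\rho_i^\theta=a(t,\theta)\Big(\operatorname{div}\big(\rho_i^\theta\nabla V_i[u]\big)+\sigma_i\Delta\rho_i^\theta\Big),\qquad u(t)=\int_0^1\rho^\theta(t)\,d\theta.\tag{1.2}$$

All species have the same distribution of rates, and each agent follows its current noisy gradient, without memory or anticipation. The steady states of (1.1) and (1.2) coincide. They are the fixed points of the Gibbs response $G=(G_1,\dots,G_n)$, where

$$G_i(u)\propto\exp\big(-V_i[u]/\sigma_i\big).\tag{1.3}$$

Let $\|u-u'\|^2=\sum_i\mathcal W_1(u_i,u_i')^2$.

**Definition 1.1 (Traceability).** The system is *$K$-traceable* if, for all $s\in[0,1]$ and $m,m',\pi,\pi'\in\overline{\mathcal P}_2$, the mixtures $u=(1-s)m+s\pi$ and $u'=(1-s)m'+s\pi'$ satisfy

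$$\|u-u'\|\le K\Big((1-s)\|m-m'\|+s\|\pi-G(u)\|+s\|\pi'-G(u')\|\Big).\tag{1.4}$$

It is *traceable* if this holds for some $K<\infty$.

If a fraction $1-s$ of each species is frozen at $m$, the remaining agents are in equilibrium when $\pi=G(u)$. So (1.4) says that these partial equilibria are unique and Lipschitz stable. By the triangle inequality, a sufficient condition is

$$\|u-u'\|\le K\big\|u-u'-s\big(G(u)-G(u')\big)\big\|\qquad\forall\,u,u'\in\overline{\mathcal P}_2,\ s\in[0,1].\tag{1.5}$$

For a linear map $G$ in finite dimensions, (1.5) excludes only real eigenvalues in $[1,\infty)$. In contrast, asymptotic stability of $\dot u=G(u)-u$ excludes the whole half-plane $\operatorname{Re}z\ge1$.

**Theorem 1.2 (Convergence, informal).** *Assume a Lipschitz interaction and a uniform log-Sobolev inequality.*

*(a) A traceable system has a unique steady state. Solutions of (1.2) converge to it exponentially fast if no interval $[h,2h)$ contains more than a small fraction of the rates.*

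*(b) With $a(t,\theta)=(1+t)^{-\theta/2}$, solutions converge for every traceable system.*

*(c) For smooth bounded pairwise interactions, uniqueness, traceability and convergence are equivalent, when each is required for all confining potentials and all temperatures above a given threshold.*

The precise statements are Theorems 3.1 and 4.3.

### 1.1 Contributions

**Convergence without monotonicity.** We prove global convergence in relative entropy and in the Wasserstein-2 metric. The threshold on the spread of the rates is sharp, up to a numerical factor, for every distribution of rates (Proposition 3.2). The spread must occur within species: in some traceable games, no choice of one constant rate per species gives convergence.

The proof uses no Lyapunov functional for the coupled system. Over any time interval, most agents are either almost frozen or almost equilibrated. Condition (1.4) then bounds a Hölder seminorm of $u$ by a small multiple of itself, plus an initial term.

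**Applications.** We show that traceability covers both standard notions of monotonicity, as well as cyclic games that satisfy neither. We also prove an equilibrium selection theorem for systems with several steady states (Theorem 5.3).

**Scope.** The results concern the mean-field flow (1.2), and by [2] they cannot hold for (1.1). We need linear diffusion, so the nonlinear diffusions of [1] are not covered. At low temperature the required range of rates can be very large, and we make no claim of computational efficiency.

### 1.2 Related Literature

**Optimization over Measures.** Wang and Chizat [3] asked whether (1.1) converges for all smooth two-player zero-sum games. It does locally [4, 5], and [5] proves local convergence for all linearly monotone systems. It does not globally [2].

The closest global results for nonconvex games are of two kinds. For two-player zero-sum games, it suffices that one player be much faster than the other [6, 7]. Time-averaged drifts give convergence for minimax problems [8] and for multi-player zero-sum games [9]. All of these use the zero-sum structure. Our log-Sobolev assumption, and the use of entropy relative to the Gibbs response, come from [10, 11].

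**Game Theory.** The homotopy $u=(1-s)m+sG(u)$ is an entropic version of the tracing procedure of Harsanyi and Selten [12], which explains our terminology. Jordan's game [13] is a standard obstacle to learning, and it underlies the impossibility theorem of Hart and Mas-Colell [14]. That theorem does not apply to (1.2), whose state contains more than the strategy profile $u$. Auxiliary states are known to allow local stabilization [15]. Player-dependent time scales were studied in [16], and heterogeneous populations in [17]. Mixtures of learners on geometrically spaced time scales are used to obtain low swap regret in [18, 19].

**Coupled PDEs and Distributed Time Scales.** The theory of [1] has been extended to metric spaces in [20]. At the linear level, it is known that a broad spectrum of relaxation times is stabilizing. Examples are Matignon's criterion for fractional equations [21] and mean-field models with distributed delays [22]. Theorem 3.1 is a global, nonlinear counterpart of this effect. The absorption step in its proof is modelled on the classical proof of Schauder estimates.

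### 1.3 Structure

Section 2 fixes notation. Section 3 states and proves the convergence theorem and its sharpness. Section 4 relates traceability to monotonicity and to uniqueness. Section 5 contains the applications. Appendix A treats well-posedness and the entropy identity.

## 2 Preliminaries

Write $\overline{\mathcal W}_2(\rho,\rho')^2=\sum_i\mathcal W_2(\rho_i,\rho_i')^2$. For a tuple $\xi$ of signed measures with zero mass and finite first moment, set

$$\|\xi\|^2=\sum_i\ \sup_{\operatorname{Lip}(f)\le1}\Big|\int f\,d\xi_i\Big|^2.$$

This norm agrees with the notation above, and $\|\rho-\rho'\|\le\overline{\mathcal W}_2(\rho,\rho')$. Moreover,

$$\sum_i\int\psi_i\,d\xi_i\le\Big(\sum_i\operatorname{Lip}(\psi_i)^2\Big)^{1/2}\|\xi\|.\tag{2.1}$$

We write $\mathrm{KL}$ for relative entropy and $\mathcal H(\rho_i)=\int\rho_i\log\rho_i$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives.

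**Definition 2.1 (Steady State).** A *steady state* is a tuple $u\in\overline{\mathcal P}_2$ with $u=G(u)$.

**Definition 2.2 (Nash Equilibrium).** A tuple $u$ is a *Nash equilibrium* of the costs $(F_i)$ if $u_i$ minimizes $F_i[\,\cdot\,,u_{-i}]$ for each $i$.

For a game with cost functions $f_i$, the regularized costs of mixed strategies are

$$F_i[\rho]=\int f_i\,d(\rho_1\otimes\dots\otimes\rho_n)+\sigma_i\mathcal H(\rho_i),\tag{2.2}$$

and $V_i[\rho]=\int f_i\,d\rho_{-i}$. By the Gibbs variational principle, player $i$ can gain exactly $\sigma_i\mathrm{KL}(u_i|G_i(u))$ by deviating from $u$. The steady states are then precisely the Nash equilibria.

## 3 Main Results

**Assumption 1 (Lipschitz Interaction).** The potentials $V_i[u]$ are $C^2$, with Hessians bounded below uniformly in $u$, and

$$\sum_i\sup_x\big|\nabla V_i[u](x)-\nabla V_i[u'](x)\big|^2\le L^2\|u-u'\|^2.$$

**Assumption 2 (Uniform Log-Sobolev Inequality).** Formula (1.3) defines $G(u)\in\overline{\mathcal P}_2$. There is $\gamma>0$ such that, for all $u$, all $i$ and all probability densities $q$,

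$$2\gamma\,\mathrm{KL}(q|G_i(u))\le\sigma_i\int\Big|\nabla\log\frac{q}{G_i(u)}\Big|^2dq.$$

Assumption 2 holds if $V_i[u]$ is a strongly convex function plus a bounded function, uniformly in $u$. This follows from the Bakry–Émery and Holley–Stroock criteria [23]. We call $\kappa=L/\gamma$ the *gain*. It may be arbitrarily large.

**Assumption 3 (Rates).** The function $a$ is measurable, and $a_\theta\le a(t,\theta)\le2a_\theta$ for a measurable map $\theta\mapsto a_\theta\in[a_-,a_+]\subset(0,\infty)$.

The main case is $a(t,\theta)=a_\theta$. The *concentration* of the rates is

$$\delta=\sup_{h>0}\ \operatorname{Leb}\{\theta:\ h\le a_\theta<2h\}.$$

For example, $M$ classes of equal mass with rates $1,\frac12,\dots,2^{1-M}$ have $\delta=1/M$.

We measure the distance from equilibrium by

$$D(\rho|p)=\Big(\frac2\gamma\sum_i\sigma_i\mathrm{KL}(\rho_i|p_i)\Big)^{1/2},\qquad e_\theta(t)=D\big(\rho^\theta(t)\,|\,G(u(t))\big),\qquad\mathcal E(t)=\sup_\theta e_\theta(t).$$

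A log-Sobolev inequality implies Talagrand's inequality with the same constant [24], so

$$\|\rho-G(w)\|\le\overline{\mathcal W}_2(\rho,G(w))\le D(\rho|G(w)).\tag{3.1}$$

Throughout, a *solution* is the solution of (1.2) constructed in Appendix A from data with $u(0)\in\overline{\mathcal P}_2$ and $\mathcal E(0)<\infty$.

**Theorem 3.1 (Main Result).** *Let Assumptions 1 and 2 hold, and let the system be $K$-traceable.*

*(a) There is a unique steady state $u^\infty$, and every solution satisfies*

$$\sup_\theta D(\rho^\theta(t)|u^\infty)\le(1+K\kappa)\,\mathcal E(t).$$

*(b) If Assumption 3 holds and $K\kappa\delta\le1/240$, then*

$$\mathcal E(t)\le2\,(a_+/a_-)^{1/4}\,e^{-\gamma a_-t/4}\,\mathcal E(0).\tag{3.2}$$

*(c) If $a(t,\theta)=(1+t)^{-\alpha\theta}$ with any fixed $\alpha\in(0,1)$, then for every solution there is $C<\infty$ such that*

$$\mathcal E(t)\le C\exp\big(-\gamma\,t^{1-\alpha}/8\big).$$

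By convexity of relative entropy and (3.1), the aggregate $u(t)$ converges at the same rate in $D$ and in $\overline{\mathcal W}_2$. The schedule in (c) uses no information about the system. We give the proof in Section 3.2, after showing that the threshold in (b) has the right order.

**Proposition 3.2 (Sharpness).** *Among two-player games (2.2) with quadratic costs, each strongly convex in the player's own variable, the following hold.*

*(a) For every choice of rates $a(t,\theta)=a_\theta$, there is a $K$-traceable game with $K\kappa\delta\le5$ for which (1.2) has a nonconstant periodic solution.*

*(b) There is a traceable game that has unbounded solutions whenever each species $i$ is given a single constant rate $a_i>0$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and fix $\mu\in\mathbb C\setminus\mathbb R$. Take $\sigma_1=\sigma_2=1$ and

$$f_1=\tfrac12|x_1-\mu x_2|^2,\qquad f_2=\tfrac12|x_2-\mu x_1|^2.$$

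Let $\bar u\in\mathbb C^2$ be the vector of means. Then $G(u)=(\mathcal N(\mu\bar u_2,I),\mathcal N(\mu\bar u_1,I))$, so $\gamma=1$ and $\kappa=|\mu|$.

Put $\zeta=u-u'-s(G(u)-G(u'))$. Its vector of means is $(I-s\mu S)(\bar u-\bar u')$, where $S$ swaps the two coordinates. The singular values of $I-s\mu S$ are $|1\pm s\mu|\ge s|\operatorname{Im}\mu|$. Hence

$$\|u-u'\|\le\|\zeta\|+s|\mu|\,|\bar u-\bar u'|\le\frac{2|\mu|}{|\operatorname{Im}\mu|}\,\|\zeta\|.$$

So (1.5) holds, with $K\kappa=2/|\operatorname{Im}(1/\mu)|$.

(a) Choose $h$ so that a fraction at least $0.9\delta$ of the rates lies in $[h,2h)$. Let $\omega=\sqrt2h$, and define $\mu$ by

$$\frac1\mu=\int_0^1\frac{a_\theta}{a_\theta+\mathrm i\omega}\,d\theta.$$

Then

$$|\operatorname{Im}(1/\mu)|=\int_0^1\frac{a_\theta\,\omega}{a_\theta^2+\omega^2}\,d\theta\ge\frac{\sqrt2}{3}\cdot0.9\,\delta\ge0.4\,\delta,$$

so $K\kappa\delta\le5$. Set $z_\theta(t)=\mu a_\theta e^{\mathrm i\omega t}/(a_\theta+\mathrm i\omega)$. We have $\int z_\theta\,d\theta=e^{\mathrm i\omega t}$ and $\dot z_\theta=-a_\theta(z_\theta-\mu e^{\mathrm i\omega t})$. Therefore $\rho_1^\theta=\rho_2^\theta=\mathcal N(z_\theta(t),I)$ is a periodic solution.

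(b) Take $\mu=2+\mathrm i$. The means solve a linear system whose eigenvalues $z$ satisfy

$$(1+z/a_1)(1+z/a_2)=\mu^2=3+4\mathrm i.$$

On the imaginary axis, the left side has real part at most $1$. So no root crosses that axis as the right side moves from $3$ to $3+4\mathrm i$. For the value $3$ there is a positive root. Hence some eigenvalue has positive real part. ∎

### 3.1 Entropy Estimates

Replacing $(V,\sigma,a)$ by $(V/\gamma,\sigma/\gamma,\gamma a)$ leaves the flow, $G$, $D$, $K$, $\kappa$ and $\delta$ unchanged. *For the rest of Section 3 we therefore take $\gamma=1$ and $L=\kappa$.* Assumption 2 then gives

$$D(\rho|G(w))^2\le I(\rho|G(w)):=\sum_i\sigma_i^2\int\Big|\nabla\log\frac{\rho_i}{G_i(w)}\Big|^2d\rho_i.\tag{3.3}$$

**Lemma 3.3 (Change of Reference).** *For all $\rho,w,w'\in\overline{\mathcal P}_2$,*

$$D(\rho|G(w'))\le D(\rho|G(w))+\kappa\|w-w'\|.$$

*In particular, $\overline{\mathcal W}_2(G(w),G(w'))\le\kappa\|w-w'\|$.*

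*Proof.* Let $p=G(w)$, $p'=G(w')$, $\ell=\kappa\|w-w'\|$ and $\psi_i=\sigma_i\log(p_i/p_i')$. Assumption 1 gives $\sum_i\operatorname{Lip}(\psi_i)^2\le\ell^2$, so $D(p|p')\le\ell$ by (3.3). By (2.1) and (3.1),

$$D(\rho|p')^2=D(\rho|p)^2+D(p|p')^2+2\sum_i\int\psi_i\,d(\rho_i-p_i)\le\big(D(\rho|p)+\ell\big)^2.\qquad∎$$

The next lemma gives one estimate for fast agents and one for slow agents.

**Lemma 3.4 (Relaxation and Displacement).** *Let Assumption 3 hold. Fix $\theta$ and $w\in\overline{\mathcal P}_2$, and write $a=a_\theta$, $\phi(t)=D(\rho^\theta(t)|G(w))^2$ and $\ell(t)=\kappa\|u(t)-w\|$. For $0\le r<t$,*

$$\phi(t)\le e^{-at}\phi(0)+2a\int_0^te^{-a(t-\tau)}\ell(\tau)^2\,d\tau,\tag{3.4}$$

$$\|\rho^\theta(t)-\rho^\theta(r)\|^2\le4a(t-r)\Big(\phi(r)+4a\int_r^t\ell(\tau)^2\,d\tau\Big).\tag{3.5}$$

*Proof.* Write $\tilde a=a(t,\theta)\in[a,2a]$ and $I=I(\rho^\theta(t)|G(w))$. The velocity of $\rho_i^\theta$ is

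$$-\tilde a\Big(\sigma_i\nabla\log\frac{\rho_i^\theta}{G_i(w)}+\nabla V_i[u]-\nabla V_i[w]\Big).\tag{3.6}$$

The chain rule (Appendix A) and the Cauchy–Schwarz inequality give

$$\dot\phi\le-2\tilde aI+2\tilde a\sqrt I\,\ell\le-\tilde aI+\tilde a\ell^2.$$

By (3.3), $\dot\phi\le-a\phi+2a\ell^2$, which proves (3.4).

The same differential inequality gives $\int_r^t\tilde aI\le\phi(r)+\int_r^t\tilde a\ell^2$. The speed of $\rho^\theta$ in $\overline{\mathcal W}_2$ is at most $\tilde a(\sqrt I+\ell)$. Thus

$$\overline{\mathcal W}_2(\rho^\theta(t),\rho^\theta(r))^2\le\Big(\int_r^t\tilde a\Big)\Big(2\int_r^t\tilde a\,(I+\ell^2)\Big)\le4a(t-r)\Big(\phi(r)+2\int_r^t\tilde a\ell^2\Big).\qquad∎$$

Take $w=u(0)$ in these two lemmas. They show that, on bounded time intervals, $\mathcal E$ is bounded and $u$ is $\frac12$-Hölder continuous for $\|\cdot\|$.

**Lemma 3.5 (Few Agents at Any One Scale).** *Let $\Phi(x)=\min(x,1/x)^{1/4}$. Then $\int_0^1\Phi(a_\theta h)\,d\theta\le13\delta$ for every $h>0$.*

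*Proof.* For each $j\in\mathbb Z$, the set $\{\theta:2^j\le a_\theta h<2^{j+1}\}$ has measure at most $\delta$. The integral is therefore at most $2\delta\sum_{j\ge0}2^{-j/4}<13\delta$. ∎

### 3.2 Proof of main theorem

The central estimate uses traceability only along the trajectory. We will need this in Section 5.3.

**Proposition 3.6 (Absorption).** *Let Assumptions 1–3 hold on $[0,T]$, with $K\kappa\delta\le1/240$. Suppose that (1.4) holds whenever $u$ and $u'$ are values of the aggregate on $[0,T]$. Then (3.2) holds on $[0,T]$.*

*Proof.* Let $\beta=a_-/4$, and define

$$H=\sup_{0\le r<t\le T}\frac{e^{\beta r}\|u(t)-u(r)\|}{(t-r)^{1/4}},\qquad B=a_+^{1/4}\mathcal E(0)+4\kappa H.$$

Both are finite, since $u$ is $\frac12$-Hölder. We write $a=a_\theta$.

*Step 1: distance to the current response.* We claim that

$$e_\theta(t)\le B\,e^{-\beta t}a^{-1/4}.\tag{3.7}$$

Fix $t$ and apply (3.4) with $w=u(t)$. Lemma 3.3 gives $\phi(0)^{1/2}\le\mathcal E(0)+\kappa Ht^{1/4}$, so

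$$e_\theta(t)\le e^{-at/2}\big(\mathcal E(0)+\kappa Ht^{1/4}\big)+\kappa H\Big(2a\int_0^te^{-a(t-\tau)-2\beta\tau}(t-\tau)^{1/2}d\tau\Big)^{1/2}.$$

We have $\beta\le a/4$ and $t^{1/4}e^{-at/4}\le a^{-1/4}$. So the first term is at most $e^{-\beta t}(\mathcal E(0)+\kappa Ha^{-1/4})$. The expression under the square root is at most

$$2a\,e^{-2\beta t}\int_0^\infty e^{-a\tau/2}\tau^{1/2}d\tau=2\sqrt{2\pi}\,e^{-2\beta t}a^{-1/2}\le9\,e^{-2\beta t}a^{-1/2}.$$

Adding the two bounds proves (3.7).

Now fix $r<t$ in $[0,T]$ and put $h=t-r$. Call $\theta$ *fast* if $a_\theta h\ge1$, and *slow* otherwise.

*Step 2: fast agents are almost equilibrated.* For fast $\theta$ we have $a^{-1/4}=h^{1/4}\Phi(ah)$. By (3.1) and (3.7),

$$\|\rho^\theta(t)-G(u(t))\|+\|\rho^\theta(r)-G(u(r))\|\le2B\,e^{-\beta r}h^{1/4}\Phi(ah).\tag{3.8}$$

*Step 3: slow agents are almost frozen.* For slow $\theta$, apply (3.5) with $w=u(r)$. On $[r,t]$ we have $\ell\le\kappa He^{-\beta r}h^{1/4}\le\kappa He^{-\beta r}a^{-1/4}$. Using (3.7) and $ah<1$,

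$$\|\rho^\theta(t)-\rho^\theta(r)\|^2\le4ah\,e^{-2\beta r}a^{-1/2}\big(B^2+4\kappa^2H^2\big).$$

Since $4\kappa H\le B$, this gives

$$\|\rho^\theta(t)-\rho^\theta(r)\|\le\sqrt5\,B\,e^{-\beta r}h^{1/4}\Phi(ah).\tag{3.9}$$

*Step 4: traceability.* Let $s$ be the measure of the set of fast labels. Let $\pi$ and $m$ be the averages of $\rho^\theta(t)$ over the fast and slow labels. Let $\pi'$ and $m'$ be the averages of $\rho^\theta(r)$ over the same two sets. An average over a null set may be chosen arbitrarily. Then

$$u(t)=(1-s)m+s\pi,\qquad u(r)=(1-s)m'+s\pi'.$$

Combining (1.4), the triangle inequality, (3.8), (3.9) and Lemma 3.5,

$$\|u(t)-u(r)\|\le\sqrt5\,KB\,e^{-\beta r}h^{1/4}\int_0^1\Phi(a_\theta h)\,d\theta\le30K\delta B\,e^{-\beta r}h^{1/4}.$$

Taking the supremum over $r<t$ gives $H\le30K\delta B$, hence $4\kappa H\le B/2$. Therefore $B\le2a_+^{1/4}\mathcal E(0)$, and (3.7) yields (3.2). ∎

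*Proof of Theorem 3.1.* Part (b) follows from Proposition 3.6, since $T$ is arbitrary.

Proof of (a): With $s=1$, condition (1.4) reads

$$\|u-u'\|\le K\big(\|u-G(u)\|+\|u'-G(u')\|\big).\tag{3.10}$$

This gives uniqueness. Also, $\|u(t)-G(u(t))\|\le\mathcal E(t)$ along any solution.

For existence, choose rates as in (b) and start from $\rho^\theta(0)=G(w)$ for some $w$. Then $\mathcal E(0)<\infty$ by Lemma 3.3, and $\mathcal E(t)\to0$. By (3.10), $u(t)$ is Cauchy for $\|\cdot\|$. By Lemma 3.3, $G(u(t))$ converges in the complete space $(\overline{\mathcal P}_2,\overline{\mathcal W}_2)$ to some $u^\infty$. It follows that $\|u(t)-u^\infty\|\to0$ and $G(u^\infty)=u^\infty$.

For any solution, (3.10) now gives $\|u(t)-u^\infty\|\le K\mathcal E(t)$. Lemma 3.3 gives the stated bound.

Proof of (c): Let $J_k=\{t:2^k\le1+t\le2^{k+1}\}$. On $J_k$, Assumption 3 holds with $a_\theta=2^{-(k+1)\alpha\theta}$, and

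$$\delta\le\frac1{\alpha(k+1)},\qquad2(a_+/a_-)^{1/4}\le2^{k+2},\qquad a_-\ge\tfrac12(1+t)^{-\alpha}.$$

So Proposition 3.6 applies on $J_k$ for all $k$ beyond some $k_0$. The function $\mathcal E$ is bounded on the earlier intervals. Multiplying the estimates, we obtain for $t\in J_k$

$$\mathcal E(t)\le C\exp\Big(Ck^2-\frac18\int_0^t(1+\tau)^{-\alpha}d\tau\Big).$$

The claim follows because $k\le\log_2(1+t)$ and $1/(1-\alpha)>1$. ∎

## 4 Coupled Gradient Flow Setting

Suppose that $V_i=\delta_{\rho_i}E_i$, so that (1.1) is the coupled gradient flow of the costs $F_i=E_i+\sigma_i\mathcal H$. Split each species into $M$ classes of equal mass with rates $a_1,\dots,a_M$. Then (1.2) is again a coupled gradient flow in the sense of [1]. It has $nM$ species, with energies $a_k(ME_i[u]+\sigma_i\mathcal H(\rho_i^k))$.

This section establishes three properties, none of which requires the energies to exist.

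- (T1) Linear monotonicity implies traceability (Lemma 4.1).
- (T2) Displacement monotonicity implies traceability (Lemma 4.2).
- (T3) For pairwise interactions, traceability is equivalent to uniqueness (Theorem 4.3).

### 4.1 Monotonicity Implies Traceability

**Lemma 4.1 (Linear Monotonicity).** *Let Assumptions 1 and 2 hold. Suppose that, for some $\tau\in[0,1)$ and all $u,u'$,*

$$\sum_i\int\big(V_i[u]-V_i[u']\big)\,d(u_i-u_i')\ge-\tau\gamma\|u-u'\|^2.\tag{4.1}$$

*Then the system is $K$-traceable with $K=(2+\kappa)/(1-\tau)$.*

Linear monotonicity is the case $\tau=0$.

*Proof.* Let $p=G(u)$, $p'=G(u')$ and $\zeta=u-u'-s(p-p')$. By (3.1) and (1.3),

$$\gamma\|p-p'\|^2\le\sum_i\sigma_i\big(\mathrm{KL}(p_i|p_i')+\mathrm{KL}(p_i'|p_i)\big)=-\sum_i\int\big(V_i[u]-V_i[u']\big)\,d(p_i-p_i').$$

Multiply by $s/\gamma$, substitute $s(p-p')=u-u'-\zeta$, and use (4.1) and (2.1). With $x=\|u-u'\|$, we get

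$$(x-\|\zeta\|)^2\le s^2\|p-p'\|^2\le s\|p-p'\|^2\le\tau x^2+\kappa x\|\zeta\|.$$

Thus $(1-\tau)x\le(2+\kappa)\|\zeta\|$, which is (1.5). ∎

**Lemma 4.2 (Displacement Monotonicity).** *Let Assumptions 1 and 2 hold, with $\nabla V_i[w]\in L^2(w_i)$ for all $w\in\overline{\mathcal P}_2$. Suppose there is $\lambda>0$ such that, for all $w,w'$ and all couplings $\Pi_i$ of $w_i$ and $w_i'$,*

$$\sum_i\int\big\langle x-y,\nabla V_i[w](x)-\nabla V_i[w'](y)\big\rangle\,d\Pi_i\ge\lambda\sum_i\int|x-y|^2\,d\Pi_i.\tag{4.2}$$

*Then the system is $K$-traceable with $K=1+L/\lambda$.*

For demicontinuous fields, (4.2) is equivalent to $\lambda$-monotonicity of $-\nabla V$ on $\overline{\mathcal P}_2$, by [1, Theorem 1.2].

*Proof.* The case $s=0$ is trivial, so let $s>0$. Denote by $R$ the bracket on the right of (1.4). Put $p=G(u)$, $p'=G(u')$ and

$$w=(1-s)m+sp,\qquad w'=(1-s)m+sp'.$$

Then $\|w-u\|+\|w'-u'\|\le R$.

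Let $\Pi_i$ be an optimal coupling of $p_i$ and $p_i'$. Apply (4.2) to the couplings $(1-s)(\mathrm{id},\mathrm{id})_\sharp m_i+s\Pi_i$, divide by $s$, and use Assumption 1:

$$\lambda\overline{\mathcal W}_2(p,p')^2\le\sum_i\int\big\langle x-y,\nabla V_i[u](x)-\nabla V_i[u'](y)\big\rangle\,d\Pi_i+LR\,\overline{\mathcal W}_2(p,p').$$

Here $\nabla V_i[u]=-\sigma_i\nabla\log p_i$. It belongs to $L^2(p_i)$, because $sp_i\le w_i$ and $\nabla V_i[u]-\nabla V_i[w]$ is bounded. The same holds for $p_i'$. The sum is therefore nonpositive, by displacement convexity of $\mathcal H$ [25, Chapter 10]. Hence $\|p-p'\|\le LR/\lambda$, and

$$\|u-u'\|\le R+s\|p-p'\|\le(1+L/\lambda)R.\qquad∎$$

### 4.2 Uniqueness Is Equivalent to Convergence

Fix kernels $W_{ij}\in C_b^\infty(\mathbb R^{d_i}\times\mathbb R^{d_j})$, with no symmetry, sign or smallness condition. Let

$$V_i[u]=U_i+(Wu)_i,\qquad(Wu)_i(x)=\sum_j\int W_{ij}(x,y)\,du_j(y).$$

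Let $\mathcal U$ be the set of tuples $U$ in which each $U_i$ is a smooth strongly convex function plus a function in $C_b^\infty$. Assumptions 1 and 2 hold for all $U\in\mathcal U$.

**Theorem 4.3 (Uniqueness and Convergence).** *Fix $W$ and $\sigma_*\ge0$. The following statements are equivalent, when each is required for all $U\in\mathcal U$ and all $\sigma_1,\dots,\sigma_n>\sigma_*$.*

*(i) There is at most one steady state.*

*(ii) The system is traceable.*

*(iii) For all rates satisfying Assumption 3 with $\delta$ small enough, all solutions converge exponentially fast to a common limit.*

*(iv) For $a(t,\theta)=(1+t)^{-\theta/2}$, all solutions converge to a common limit.*

*Proof.* By Theorem 3.1, (ii) implies (iii) and (iv). Each of these implies (i), because steady states are stationary solutions. It remains to show that (i) implies (1.5).

*Step 1: a limiting direction.* Suppose that (1.5) fails for every $K$, for some $U$ and $\sigma$. Then there are $s_k\in[0,1]$ and $u_k\ne u_k'$ such that, with $\varepsilon_k=\|u_k-u_k'\|$,

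$$\big\|u_k-u_k'-s_k\big(G(u_k)-G(u_k')\big)\big\|=o(\varepsilon_k).\tag{4.3}$$

The densities $G_i(u)$ are bounded by $Ce^{-U_i/\sigma_i}$, uniformly in $u$. So the range of $G$ is bounded, and by (4.3) the sequence $\varepsilon_k$ is bounded.

Every derivative $\partial_x^\beta W_{ij}(x,y)$ is bounded and uniformly Lipschitz in $y$. Hence the functions

$$\psi_k=Wu_k',\qquad\varphi_k=W(u_k-u_k')/\varepsilon_k$$

are uniformly bounded, as are their derivatives of each order. Along a subsequence, $s_k\to s$, $\varepsilon_k\to\varepsilon$, and $\psi_k\to\psi$, $\varphi_k\to\varphi$ locally uniformly, with $\psi,\varphi\in C_b^\infty$.

Let $\Gamma_i(\psi)$ be the probability density proportional to $e^{-(U_i+\psi_i)/\sigma_i}$, and put $p=\Gamma(\psi)$. Then $G(u_k')=\Gamma(\psi_k)$ and $G(u_k)=\Gamma(\psi_k+\varepsilon_k\varphi_k)$. Differentiate $\Gamma$ along the segment between these arguments and use dominated convergence. This shows that $(G(u_k)-G(u_k'))/\varepsilon_k$ converges in $L^1((1+|x|)dx)$, hence for $\|\cdot\|$, to

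$$g=\frac{\Gamma(\psi+\varepsilon\varphi)-p}{\varepsilon}\quad\text{if }\varepsilon>0,\qquad g_i=-\frac1{\sigma_i}\Big(\varphi_i-\int\varphi_i\,dp_i\Big)p_i\quad\text{if }\varepsilon=0.$$

By (4.3), $(u_k-u_k')/\varepsilon_k\to\xi:=sg$. Consequently $\|\xi\|=1$, $s>0$ and $\varphi=W\xi$.

*Step 2: a criterion for non-uniqueness.* We will find temperatures $\sigma_i'>\sigma_*$ and tuples of probability densities $q\ne q'$, with $\log(q_i'/p_i)\in C_b^\infty$, such that

$$\sigma_i'\log(q_i/q_i')+\big(W(q-q')\big)_i\ \text{ is constant for each }i.\tag{4.4}$$

Given these, set $U_i'=-\sigma_i'\log q_i'-(Wq')_i$. Then $U'\in\mathcal U$, and both $q$ and $q'$ are steady states for $(U',\sigma')$. This contradicts (i).

*Step 3: the case $\varepsilon>0$.* Take $q=\Gamma(\psi+\varepsilon\varphi)$, $q'=p$ and $\sigma_i'=\sigma_i/s$. Then $s(q-q')=\varepsilon\xi\ne0$. Up to a constant,

$$\sigma_i\log(q_i/q_i')=-\varepsilon\varphi_i=-s\big(W(q-q')\big)_i,$$

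so (4.4) holds.

*Step 4: the case $\varepsilon=0$.* Let $f_i=\xi_i/p_i$. Then $f_i\in C_b^\infty$, and $(\sigma_i/s)f_i+(W\xi)_i$ is constant. Let $b(z)=z/(e^z-1)$, which is smooth and positive with $b(0)=1$.

For small $\eta>0$, the intermediate value theorem gives numbers $\tau_i$, tending to $1$ as $\eta\to0$, such that $\tau_i=\int b(\tau_i\eta f_i)\,dp_i$. Define

$$q_i'=\tau_i^{-1}b(\tau_i\eta f_i)\,p_i,\qquad q_i=e^{\tau_i\eta f_i}q_i',\qquad\sigma_i'=\frac{\sigma_i}{s\tau_i}.$$

Each $q_i'$ has mass one. Also $q-q'=\eta\xi\neq0$, so each $q_i$ has mass one. Since $\sigma_i'\log(q_i/q_i')=\eta(\sigma_i/s)f_i$, condition (4.4) holds. Finally, $\sigma_i'>\sigma_*$ for small $\eta$. ∎

## 5 Applications

### 5.1 Nonconvex Zero-Sum and Polymatrix Games

**Corollary 5.1 (Pairwise Zero-Sum Games).** *Consider the game (2.2) with*

$$f_i(x)=U_i(x_i)+\sum_{j\ne i}\big(W_{ij}(x_i,x_j)+x_i^\top A_{ij}x_j\big),$$

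*where $U\in\mathcal U$, $W_{ij}\in C_b^\infty$, $W_{ij}(x,y)=-W_{ji}(y,x)$ and $A_{ij}=-A_{ji}^\top$. At all positive temperatures there is a unique Nash equilibrium. All solutions converge to it under the schedule of Theorem 3.1(c). Under Assumption 3 they converge exponentially fast whenever $240\kappa(2+\kappa)\delta\le1$.*

*Proof.* The bilinear terms add to $V_i[u]$ a linear function whose slope is Lipschitz in $u$. So Assumptions 1 and 2 hold. The left side of (4.1) vanishes by antisymmetry. Apply Lemma 4.1 and Theorem 3.1. ∎

This includes the oscillating example of [2], which has $U_1(x)=U_2(x)=x^4/12-x^2/2$ and a bilinear coupling. Theorem 3.1 and Lemma 4.1 hold with the same proofs on flat tori. There they cover every smooth two-player zero-sum payoff.

### 5.2 Cyclic Games

Let $n\ge3$ be odd, with indices taken modulo $n$. Consider

$$f_i(x)=U_i(x_i)+b_i\,\varphi_i(x_i)\,\varphi_{i+1}(x_{i+1}),\qquad b_i>0,\quad\varphi_i\in C_b^\infty,\quad U\in\mathcal U.$$

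Each player tries to mismatch the next. For $n=3$ this is a continuous version of Jordan's game [13]. In general these games satisfy neither (4.1) nor (4.2).

At a steady state, the numbers $y_i=\int\varphi_i\,du_i$ determine $u$ and satisfy $y_i=g_i(y_{i+1})$. Here $g_i$ is nonincreasing, because $g_i'$ is $-b_i/\sigma_i$ times a variance. A composition of an odd number of nonincreasing maps has at most one fixed point. So Theorem 4.3(i) holds with $\sigma_*=0$. Conclusions (iii) and (iv) therefore hold for all coupling strengths and all positive temperatures.

### 5.3 Equilibrium Selection

A local form of traceability identifies the limit even when there are several steady states.

**Definition 5.2 (Regular Tracing Path).** A *tracing path* from $\nu\in\overline{\mathcal P}_2$ is a $\|\cdot\|$-continuous curve $(w_s)_{s\in[0,1]}$ in $\overline{\mathcal P}_2$ with $w_s=(1-s)\nu+sG(w_s)$. It is *regular* if there are $K,\eta>0$ such that, for every $\bar s\in[0,1]$, (1.4) holds whenever $s\le\bar s$ and $u,u'$ are within $\eta$ of $w_{\bar s}$.

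**Theorem 5.3 (The Flow Follows the Tracing Path).** *Let Assumptions 1 and 2 hold. Let $(w_s)$ be a regular tracing path from $\nu$, with $D(\nu|G(\nu))<\infty$. Then there are $\delta_0,C>0$ with the following property. For all rates $a(t,\theta)=a_\theta$ satisfying Assumption 3 with $\delta\le\delta_0$, the solution with $\rho^\theta(0)=\nu$ satisfies*

$$\sup_{t\ge0}\|u(t)-w_{s(t)}\|\le C\delta,\qquad s(t)=\operatorname{Leb}\{\theta:a_\theta t\ge1\},$$

*and converges exponentially fast to the steady state $w_1$.*

*Proof.* Take $\gamma=1$. The constants $C$ below do not depend on the rates or on time. Note that $0\le s(2t)-s(t)\le\delta$. Choose $\delta_0$ so that $\|w_s-w_{s'}\|\le\eta/4$ whenever $|s-s'|\le\delta_0$.

Let $z(t)=\|u(t)-w_{s(t)}\|$. Let $T^*$ be the supremum of the times $T$ with $z\le\eta/2$ on $[0,T]$. It is positive, because $s(t)=0$ for small $t$. Fix $0<T<T^*$ and set

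$$H=\sup\Big\{\Big(\frac r{t-r}\Big)^{1/4}\|u(t)-u(r)\|:\ 0<r<t\le\min(2r,T)\Big\}<\infty.$$

*Step 1: a bound on $H$.* On $[0,T]$ the aggregate stays within $\eta/2$ of a fixed compact curve. Hence $\|u(t)-u(r)\|\le(C+H)((t-r)/r)^{1/4}$ for all $0<r<t\le T$. Splitting the integral at $t/2$ shows that

$$\int_0^tae^{-a(t-r)}\Big(\frac{t-r}r\Big)^{1/2}dr\le C(at)^{-1/2}.$$

So (3.4) with $w=u(t)$, together with Lemma 3.3, gives

$$e_\theta(t)\le C(1+H)(a_\theta t)^{-1/4}.\tag{5.1}$$

Let $0<r<t\le\min(2r,T)$ and $h=t-r$. If $a_\theta h\ge1$, then (5.1) bounds the left side of (3.8) by

$$C(1+H)\,(h/r)^{1/4}\,\Phi(a_\theta h).\tag{5.2}$$

If $a_\theta h<1$, use (3.5) with $w=u(r)$. Here $\ell\le\kappa H(h/r)^{1/4}\le\kappa H(a_\theta r)^{-1/4}$. So the left side of (3.9) is at most $C(1+H)(a_\theta h)^{1/2}(a_\theta r)^{-1/4}$, which is again (5.2).

The fast labels have measure $s(h)\le s(r)$, and both $u(r)$ and $u(t)$ are within $\eta$ of $w_{s(r)}$. Thus (1.4) applies as in Step 4 of Proposition 3.6, and it gives $H\le C\delta(1+H)$. For small $\delta_0$ we conclude that $H\le1$.

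*Step 2: distance to the path.* Fix $t\le T$. If $a_\theta t\ge1$, then $e_\theta(t)\le C\Phi(a_\theta t)$ by (5.1). If $a_\theta t<1$, then (3.5) with $r=0$ and $w=\nu$ gives

$$\|\rho^\theta(t)-\nu\|\le C(a_\theta t)^{1/2}\le C\Phi(a_\theta t).$$

Split $u(t)$ according to these two sets of labels. Apply (1.4) with $s=s(t)$, $u'=w_{s(t)}$, $m'=\nu$ and $\pi'=G(u')$. Lemma 3.5 gives $z(t)\le C\delta$, and this holds for all $t<T^*$.

*Step 3: conclusion.* Reduce $\delta_0$ so that $C\delta_0\le\eta/8$ and $K\kappa\delta_0\le1/240$. Suppose that $T^*<\infty$. For $r<T^*\le t$ with $r$ and $t$ close to $T^*$,

$$z(t)\le\|u(t)-u(r)\|+z(r)+\eta/4\le\eta/2.$$

This contradicts the definition of $T^*$. So $T^*=\infty$ and $z\le C\delta$ for all time.

For $t\ge1/a_-$ we have $s(t)=1$, so $u(t)$ stays within $\eta$ of $w_1$. Proposition 3.6 applies from that time on, and $\mathcal E$ decays exponentially. Finally, (1.4) with $s=1$ gives $\|u(t)-w_1\|\le K\mathcal E(t)$, and Lemma 3.3 completes the proof. ∎

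## Appendix A. Auxiliary Results

**Well-posedness.** Let $a$ be measurable and bounded between positive constants on bounded time intervals. Given a continuous curve $u$ in $(\overline{\mathcal P}_2,\overline{\mathcal W}_2)$, consider

$$dX_t=-a(t,\theta)\nabla V_i[u(t)](X_t)\,dt+\sqrt{2\sigma_ia(t,\theta)}\,d\mathsf B_t,\qquad X_0\sim\rho_i^\theta(0),$$

where $\mathsf B$ is a Brownian motion. By Assumption 1, the drift is locally bounded, continuous in $x$ and one-sided Lipschitz. So there is a unique strong solution, and it has finite second moments. Let $\rho_i^\theta(t)$ be its law.

For two input curves $u$ and $\tilde u$, synchronous coupling and Grönwall's lemma give

$$\sup_\theta\overline{\mathcal W}_2(\rho^\theta(t),\tilde\rho^\theta(t))^2\le C_T\int_0^t\|u(r)-\tilde u(r)\|^2dr,\qquad t\le T.$$

Since $\mathcal W_2^2$ is convex under mixing, some iterate of the map $u\mapsto\int\rho^\theta d\theta$ is a contraction on $C([0,T];\overline{\mathcal P}_2)$. Its unique fixed point defines the solution of (1.2).

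**The chain rule in Lemma 3.4.** Fix $i$, $\theta$ and $w$. After a change of time we may assume $a\equiv1$. The drift differs from $-\nabla V_i[w]$ by a bounded field, and $\mathrm{KL}(\rho_i^\theta(0)|G_i(w))<\infty$ by Lemma 3.3. By Girsanov's theorem, the law of $X$ on $[0,T]$ has finite entropy relative to the stationary diffusion with drift $-\nabla V_i[w]$.

We use the following part of the time reversal theorem of [26]. Consider a reversible diffusion with a $C^1$ potential $V$ satisfying $-x\cdot\nabla V\le C(1+|x|^2)$. If a Markov law has finite entropy relative to it, then the relative Fisher information of its marginals is integrable in time. The growth condition holds here because the Hessian of $V_i[w]$ is bounded below.

It follows that the velocity (3.6) lies in $L^2(d\rho_i^\theta\,dt)$. The curve $\rho_i^\theta$ is then absolutely continuous in $\mathcal W_2$, with speed at most the $L^2(\rho_i^\theta)$ norm of its velocity [25, Theorem 8.3.1]. The functional $\mathrm{KL}(\cdot|G_i(w))$ is semiconvex along geodesics, with subgradient $\nabla\log(\rho_i^\theta/G_i(w))$. By the chain rule [25, Sections 10.1.2 and 10.4], it is absolutely continuous along the curve, and its derivative is the $L^2(\rho_i^\theta)$ inner product of this subgradient with (3.6).
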